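# Regular fibrations of finite spaces are bifibrations: a short proof and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianci and Ottina proved that a Hurewicz fibration between finite $T_0$-spaces which admits a regular lifting function is a Grothendieck bifibration. We prove this in three short paragraphs, directly from the definitions, using the fact that a lifting function preserves the pointwise order of paths. A separate argument proves the converse. It follows that a map of finite $T_0$-spaces is a Hurewicz fibration if and only if it becomes a bifibration once its down beat points are removed. Cianci and Ottina obtained this equivalence for two special classes of base spaces.

## 1. Known results and what is new

Throughout, $p\colon E\to B$ is a continuous map between finite $T_0$-spaces. Definitions are recalled in Section 2. The principal theorem of Cianci and Ottina [1] and its main consequence are the following.

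**Theorem A** ([1, Theorem 6.20]). *If $p$ is a Hurewicz fibration that admits a regular lifting function, then $p$ is a Grothendieck bifibration.*

**Theorem B** ([1, Theorem 6.21]). *If $p$ is a Hurewicz fibration without down beat points, then $p$ admits a normalized regular lifting function and is a Grothendieck bifibration.*

Let $p_0$ be the smallest dbp-retract of $p$, obtained by removing down beat points until none remain. Cianci and Ottina deduce that $p_0$ is a bifibration whenever $p$ is a Hurewicz fibration [1, Corollary 6.22]. They prove the converse in two cases:

- $B$ has a least element [1, Theorem 6.25];
- $B$ has a greatest element and height one [1, Lemma 6.24 and Corollary 5.3].

They also prove that fiber bundles over Alexandroff spaces are Hurewicz fibrations [2]. Bifibrations are known to lift categorical homotopies, that is, finite zigzags of natural transformations; see [3], [4, Section 3], and the recent developments in [5, 6]. Those results do not treat homotopies $X\times[0,1]\to B$ for arbitrary spaces $X$.

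### A simpler proof

The only earlier proof of Theorem A that I know is the one in [1]. It has three stages.

1. It replaces the given lifting function by a normalized one [1, Lemma 6.15].
2. It shows that a normalized lifting function preserves two types of one-jump paths [1, Lemma 6.19].
3. For each required lift, it constructs an auxiliary subspace of $E$ and a homotopy on that subspace, and lifts this homotopy.

The proof in Section 3 keeps two ideas from [1]: the one-jump paths, and comparison with points that do not move. It removes stages 1 and 2, because the shape of a lifted path is irrelevant and only one of its values is needed. It replaces stage 3 by a single inequality, which holds for every lifting function. No result of [1] is used.

### The converse

We also remove the restrictions on the base. To my knowledge the following two theorems are new, apart from the "only if" half of Theorem D and the special cases listed above.

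**Theorem C.** *If $p$ is a Grothendieck bifibration, then $p$ is a Hurewicz fibration with a normalized regular lifting function.*

**Theorem D.** *The map $p$ is a Hurewicz fibration if and only if $p_0$ is a Grothendieck bifibration.*

All four theorems are proved in full. Theorem A needs only Sections 2 and 3.

## 2. Definitions

A finite $T_0$-space is a finite poset whose open sets are the down-sets. The smallest neighbourhood of $x$ is $U_x=\{y:y\le x\}$. Hence a map $f$ from any space to a finite $T_0$-space is continuous at $z$ exactly when
$$f(z')\le f(z)\quad\text{for all $z'$ in some neighbourhood of $z$.}$$
Between finite spaces, continuous means order-preserving.

**Bifibrations.** The map $p$ is a *Grothendieck bifibration* if the following two conditions hold for every $e\in E$.

- **(Down)** For each $b\le p(e)$ there is $e'\le e$ with $p(e')=b$ such that $x\le e$ and $p(x)\le b$ together imply $x\le e'$.
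- **(Up)** For each $b\ge p(e)$ there is $e'\ge e$ with $p(e')=b$ such that $x\ge e$ and $p(x)\ge b$ together imply $x\ge e'$.

These are the usual requirements that cartesian and cocartesian lifts exist. The uniqueness and commutativity clauses of the categorical definition are automatic in a poset.

**Lifting functions.** Let $I=[0,1]$. Give the path space $B^I$ the compact-open topology, generated by the sets $\{\gamma:\gamma(K)\subseteq U\}$ with $K$ compact and $U$ open. Write $c_b$ for the constant path at $b$, and put $\gamma_t(s)=\gamma(ts)$. Let
$$W=\{(e,\gamma)\in E\times B^I:\gamma(0)=p(e)\}.$$
A *lifting function* for $p$ is a continuous map $\lambda\colon W\times I\to E$ such that
$$\lambda(e,\gamma,0)=e,\qquad p\lambda(e,\gamma,t)=\gamma(t).$$
It is *regular* if $\lambda(e,c_{p(e)},t)=e$ for all $e,t$. It is *normalized* if $\lambda(e,\gamma,ts)=\lambda(e,\gamma_t,s)$ for all $e,\gamma,s,t$.

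The exponential law identifies continuous maps $X\times I\to Y$ with continuous maps $X\to Y^I$, for all spaces $X,Y$. So lifting functions are the same as the path-lifting maps $W\to E^I$ of [1].

The map $p$ is a *Hurewicz fibration* if it has the homotopy lifting property for all spaces. This is equivalent to having a lifting function. Indeed, lifting the homotopy $(e,\gamma,t)\mapsto\gamma(t)$ from $(e,\gamma)\mapsto e$ gives one. Conversely, $(z,t)\mapsto\lambda(f(z),H(z,\cdot),t)$ lifts a homotopy $H$ from an initial lift $f$.

## 3. Proof of Theorem A

Every lifting function $\lambda$ is monotone: for $(x,\delta),(e,\gamma)\in W$ and $t\in I$,
$$x\le e\ \text{ and }\ \delta\le\gamma\text{ pointwise}\quad\Longrightarrow\quad\lambda(x,\delta,t)\le\lambda(e,\gamma,t).\tag{1}$$
Indeed, open sets $U\subseteq B$ are down-sets, so $\gamma(K)\subseteq U$ implies $\delta(K)\subseteq U$. Thus every neighbourhood of $(e,\gamma,t)$ contains $(x,\delta,t)$, and continuity gives (1). Now let $\lambda$ be regular.

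*(Down).* Given $b\le p(e)$, let $\gamma$ be the path with $\gamma(0)=p(e)$ and $\gamma=b$ on $(0,1]$. By continuity at time $0$, there is $t>0$ with $e':=\lambda(e,\gamma,t)\le e$. We have $p(e')=b$. If $x\le e$ and $p(x)\le b$, then $c_{p(x)}\le\gamma$, so (1) gives
$$x=\lambda(x,c_{p(x)},t)\le e'.$$

*(Up).* Given $b\ge p(e)$, let $\gamma$ be the path with $\gamma=p(e)$ on $[0,1)$ and $\gamma(1)=b$. Put $e':=\lambda(e,\gamma,1)$, so that $p(e')=b$. Since $c_{p(e)}\le\gamma$, (1) gives $e=\lambda(e,c_{p(e)},1)\le e'$. If $x\ge e$ and $p(x)\ge b$, then $\gamma\le c_{p(x)}$, so (1) gives
$$e'\le\lambda(x,c_{p(x)},1)=x.\qquad\blacksquare$$

## 4. Proof of Theorem B

This section condenses arguments of [1, Proposition 4.7, Theorem 6.12 and Lemma 6.15]. The argument for Lemma 1 goes back to Stong [7].

A point $e\in E$ is a *down beat point of $p$* if $\{x:x<e\}$ has a greatest element $e^-$ and $p(e^-)=p(e)$. This is the form of the definition given in [1, Remark 4.3].

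**Lemma 1.** *Suppose $p$ has no down beat points. If $h\colon E\to E$ is order-preserving, $ph=p$ and $h\le\mathrm{id}$, then $h=\mathrm{id}$.*

*Proof.* Otherwise take $e$ minimal with $h(e)<e$. Every $x<e$ satisfies $x=h(x)\le h(e)$. So $e$ is a down beat point of $p$, with $e^-=h(e)$. ∎

Call a continuous map $T\colon W\to E$ a *transport* if
$$pT(e,\gamma)=\gamma(1)\quad\text{and}\quad T(e,c_{p(e)})=e.$$

**Lemma 2.** *If $T$ is a transport, then $(e,\gamma,t)\mapsto T(e,\gamma_t)$ is a normalized regular lifting function.*

*Proof.* The map $(\gamma,t)\mapsto\gamma_t$ is continuous by the exponential law. The required identities follow from $\gamma_0=c_{\gamma(0)}$, $\gamma_t(1)=\gamma(t)$, $(c_b)_t=c_b$ and $(\gamma_t)_s=\gamma_{ts}$. ∎

*Proof of Theorem B.* Let $\lambda$ be any lifting function for $p$. By continuity at time $0$ and finiteness of $E$, there is $\varepsilon\in(0,1]$ such that
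$$h(x):=\lambda(x,c_{p(x)},\varepsilon)\le x\quad\text{for all }x\in E.$$
The map $h$ is order-preserving by (1), and $ph=p$. Lemma 1 gives $h=\mathrm{id}$.

Put $m(s)=\min(1,s/\varepsilon)$. Then $T(e,\gamma)=\lambda(e,\gamma\circ m,\varepsilon)$ is a transport. Apply Lemma 2 and then Theorem A. ∎

## 5. Proof of Theorem C

Let $p$ be a bifibration. The points $e'$ in (Down) and (Up) are unique. Denote them by $e{\downarrow}b$ and $e{\uparrow}b$, respectively. Both equal $e$ when $b=p(e)$.

By Lemma 2 it suffices to construct a transport. A path in a finite space may change value infinitely often, so we cannot simply lift its jumps one by one. Instead we approximate it from above by finite zigzags. The resulting endpoints decrease under refinement, like upper Darboux sums.

### Step 1. Adapted subdivisions

A subdivision $P=\{0=t_0<\dots<t_n=1\}$ is *adapted* to a path $\gamma$ if each set $\gamma([t_{i-1},t_i])$ has a greatest element.

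*Every subdivision has a refinement adapted to $\gamma$.* This is the bisection argument of Cousin's lemma. Call a nondegenerate closed interval in $I$ bad if it cannot be cut into finitely many closed intervals on each of which $\gamma$ has a greatest value. It suffices to show that no interval is bad.

A bad interval has a bad half. So a bad interval would give nested bad intervals shrinking to a point $s$. By continuity, one of them, say $J$, satisfies $\gamma(J)\subseteq U_{\gamma(s)}$. As $s\in J$, the value $\gamma(s)$ is the greatest value of $\gamma$ on $J$. This contradicts the badness of $J$.

### Step 2. A comparison inequality

Let $(e,\gamma)\in W$, let $P$ be adapted to $\gamma$, and put $b_i=\max\gamma([t_{i-1},t_i])$. Lift the zigzag
$$\gamma(t_0)\le b_1\ge\gamma(t_1)\le\dots\le b_n\ge\gamma(t_n)$$
by setting
$$e_0=e,\qquad u_i=e_{i-1}{\uparrow}b_i,\qquad e_i=u_i{\downarrow}\gamma(t_i).$$
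Define $T_P(e,\gamma)=e_n$. This point lies over $\gamma(1)$, and it equals $e$ if $\gamma$ is constant.

Let $N_P(e,\gamma)$ be the set of $(x,\delta)\in W$ such that
$$x\le e,\qquad\delta([t_{i-1},t_i])\subseteq U_{b_i},\qquad\delta(t_i)\in U_{\gamma(t_i)}\qquad(1\le i\le n).$$
It is an open neighbourhood of $(e,\gamma)$.

**Claim.** *If $(x,\delta)\in N_P(e,\gamma)$ and $Q\supseteq P$ is adapted to $\delta$, then*
$$T_Q(x,\delta)\le T_P(e,\gamma).\tag{2}$$

*Proof.* For $s\in Q$, let $x(s)$ be the point over $\delta(s)$ reached at time $s$ in the computation of $T_Q(x,\delta)$. We prove $x(t_i)\le e_i$ by induction on $i$. For $i=0$ this says $x\le e$.

Suppose $x(t_{i-1})\le e_{i-1}$. Then $x(t_{i-1})\le u_i$. Let $s<s'$ be consecutive points of $Q$ in $[t_{i-1},t_i]$, and put $d=\max\delta([s,s'])$. We have $d\le b_i=p(u_i)$. So if $x(s)\le u_i$, then (Up) gives $x(s){\uparrow}d\le u_i$, and therefore
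$$x(s')=\bigl(x(s){\uparrow}d\bigr){\downarrow}\delta(s')\le x(s){\uparrow}d\le u_i.$$
Passing through the points of $Q$ in $[t_{i-1},t_i]$, we obtain $x(t_i)\le u_i$. Also $p(x(t_i))=\delta(t_i)\le\gamma(t_i)$. Hence (Down) gives
$$x(t_i)\le u_i{\downarrow}\gamma(t_i)=e_i.$$
The case $i=n$ is (2). ∎

### Step 3. Taking the least value

With $(x,\delta)=(e,\gamma)$, inequality (2) says that $T_Q(e,\gamma)\le T_P(e,\gamma)$ whenever $Q\supseteq P$ are both adapted to $\gamma$. By Step 1, any two adapted subdivisions have a common adapted refinement. Thus
$$\{T_P(e,\gamma):P\text{ adapted to }\gamma\}$$
is a nonempty, downward directed subset of the finite fiber $p^{-1}(\gamma(1))$. It therefore has a least element, which we call $T(e,\gamma)$. By construction, $pT(e,\gamma)=\gamma(1)$ and $T(e,c_{p(e)})=e$.

To prove continuity at $(e,\gamma)$, choose an adapted $P$ with $T_P(e,\gamma)=T(e,\gamma)$. For any $(x,\delta)\in N_P(e,\gamma)$, Step 1 provides $Q\supseteq P$ adapted to $\delta$. By (2),
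$$T(x,\delta)\le T_Q(x,\delta)\le T_P(e,\gamma)=T(e,\gamma).$$
So $T$ is continuous, and hence is a transport. Lemma 2 completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

We first describe $p_0$. If $e$ is a down beat point of $p$, sending $e$ to $e^-$ and fixing all other points gives an order-preserving retraction $E\to E\setminus\{e\}$. Remove down beat points of the successive restrictions of $p$ until none remain, and call the result $p_0\colon E_0\to B$. Composing the retractions gives a retraction $r\colon E\to E_0$ with
$$p_0r=p,\qquad r(x)\le x\quad(x\in E).$$

Let $r'\colon E\to E'$ come from any other sequence of such removals. Lemma 1, applied to $p_0$, shows that $rr'$ is the identity on $E_0$. So for $x\in E_0$ we have $x=rr'(x)\le r'(x)\le x$, and therefore $E_0\subseteq E'$. Thus $p_0$ is independent of the choices and is the smallest dbp-retract of $p$.

Suppose $p$ has a lifting function $\lambda$. Then $r\lambda$, restricted to initial points in $E_0$, is a lifting function for $p_0$. By Theorem B, $p_0$ is a bifibration.

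Conversely, suppose $p_0$ is a bifibration. By Theorem C it has a lifting function $\lambda_0$. Following [1, Theorem 5.2], put
$$\mu(e,\gamma,t)=\lambda_0(r(e),\gamma,t),\qquad
\lambda(e,\gamma,t)=\begin{cases}e,&t=0,\\ \mu(e,\gamma,t),&t>0.\end{cases}$$
The map $\mu\colon W\times I\to E$ is continuous, and $\mu(e,\gamma,0)=r(e)\le e$. Hence, for every open $U\subseteq E$,
$$\lambda^{-1}(U)=\mu^{-1}(U)\cap\{(e,\gamma,t):t>0\text{ or }e\in U\},$$
which is open. Also $p\lambda(e,\gamma,t)=\gamma(t)$. So $\lambda$ is a lifting function for $p$. ∎

## 7. Consequences

1. **Decidability.** Whether a map of finite posets is a Hurewicz fibration can be decided in polynomial time. Remove down beat points, then check (Down) and (Up).

2. **Duality.** By Theorems A and C, $p$ has a regular lifting function if and only if it is a bifibration. The latter condition is self-dual, so $p$ has a regular lifting function if and only if $p^{\mathrm{op}}$ does. Without regularity this fails [1, Section 7.1].

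3. **Infinite posets.** The proof of Theorem A does not use finiteness, so it holds for all Alexandroff $T_0$-spaces. The proof of Theorem C uses finiteness only to find a least element in Step 3. It therefore holds for every bifibration of posets with finite fibers.
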